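\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\ep}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\LB}{\mathrm{LB}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\imb}{\mathrm{imb}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\vin}{v_{\mathrm{in}}}
\newcommand{\vmid}{v_{\mathrm{mid}}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{Approximation Schemes and a Matching Lower Bound for Large-Capacity
Vehicle Routing in Graphs with Bounded Highway Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Becker, Klein and Saulpic gave a PTAS for {\sc Capacitated Vehicle Routing} in
graphs of bounded highway dimension when the capacity $Q$ is constant. We give a
randomized approximation scheme with running time $2^{(\log Q)^{O(1)}}n^{O(1)}$,
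which is a PTAS for all $Q\le 2^{(\log n)^\delta}$, where $\delta>0$ depends on
the accuracy and the dimension. Demands may be indivisible. The scheme works
under the relaxed notion of highway dimension of Feldmann and Filtser, which also
includes doubling metrics.

For that class the form of the running time is optimal. Unless NP has
subexponential-time algorithms, there is no PTAS for unrestricted capacity, even
with unit demands in metrics of bounded doubling dimension. In doubling dimension
$d$, for every small fixed $\ep$, the capacities that allow a polynomial-time
$(1+\ep)$-approximation end at $2^{(\log n)^{\Theta(1/d)}}$.
\end{abstract}

\section{Introduction}

Highway dimension, due to Abraham et al.~\cite{AFGW}, measures how many hubs are
needed to intercept the long shortest paths in a region of a network. Feldmann
and Filtser~\cite{FF} relaxed the notion by allowing the hubs to lie on nearly
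shortest paths. We use the following form of their definition. Here $B_v(r)$ is
the closed ball of radius $r$ around $v$.

\begin{definition}\label{def:hd}
Let $0<\ep\le 1/10$. A graph has \emph{$\ep$-highway dimension} at most $h$ if
for every vertex $v$ and every $r>0$ there is a set $X(v,r)$ of at most $h$
\emph{hubs} with the following property. If $d(u,w)>r$ and some shortest
$u$-to-$w$ path lies in $B_v((4+8\ep)r)$, then
$d(u,x)+d(x,w)\le(1+\ep)d(u,w)$ for some $x\in X(v,r)$.
\end{definition}

A class has \emph{bounded highway dimension} if such an $h=h(\ep)$ exists for
every small $\ep$. This covers the graphs studied by Becker, Klein and
Saulpic~\cite{BKS}, as well as doubling metrics (Appendix~\ref{app:defs}).

\subsection{New approximation schemes and their limits}

\subsubsection*{Vehicle routing}
The input to {\sc Capacitated Vehicle Routing} is a connected graph $G$ with
positive edge lengths, a depot $s$, a capacity $Q$, and a set $Z$ of clients.
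Each client sits at a vertex and has an integer demand between $1$ and $Q$.
Several clients may share a vertex. We seek closed walks from $s$, called
\emph{tours}, of least total length $\OPT$, such that each client is served by
one tour and each tour serves demand at most $Q$. Let $n$ be the number of
vertices plus the number of clients.

The main theorem of~\cite{BKS} is a PTAS for constant $Q$. Our first result
allows $Q$ to grow faster than any power of $\log n$.

\begin{theorem}\label{thm:alg}
For all $0<\ep\le1/10$ and $h\ge2$ there is a randomized algorithm that, on
graphs of $\ep$-highway dimension at most $h$, finds a solution of expected cost
at most $(1+O(\ep))\OPT$ in time
$2^{O_{\ep,h}((\log 2Q)^\kappa)}\,n^{O(h)}$, where $\kappa=O(\ep^{-1}\log h)$.
In particular, the time is polynomial when $Q\le2^{(\log n)^{1/\kappa}}$.
\end{theorem}

\subsubsection*{Unrestricted capacity}
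With indivisible demands and exponentially large $Q$, ratios below $3/2$ are
NP-hard already on stars~\cite{GW}. That obstacle disappears for unit demands,
and the natural goal is then a PTAS for every $Q$. Such schemes are known for
trees~\cite{MZ} and, very recently, for the Euclidean problem~\cite{FGMRS}. We
show that this goal cannot be reached here. Write
$\mathrm{SUBEXP}=\bigcap_{\delta>0}\mathrm{DTIME}(2^{m^\delta})$.

\begin{theorem}\label{thm:lb}
There is a constant $\ep_0>0$ such that, unless
$\mathrm{NP}\subseteq\mathrm{SUBEXP}$, the following holds for some $c>0$ and all
large $d$. No algorithm running in time $2^{(\log n)^{cd}}$ approximates
unit-demand {\sc Capacitated Vehicle Routing} within $1+\ep_0$ in metrics of
doubling dimension at most $d$, even when $Q\le n$.
\end{theorem}

Randomized algorithms are excluded by the randomized form of the same assumption.
Adding clients at the depot until the size is $2^{(\log n)^{cd/2}}$ shows that
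polynomial time is impossible already for $Q\le2^{(\log n)^{2/(cd)}}$. In
doubling dimension $d$ we have $h=\ep^{-O(d)}$, so $\kappa=O_\ep(d)$. The two
theorems therefore match up to a constant factor in the exponent of $\log n$.

One case remains open. The hard instances contain large grids, and we do not
claim that they satisfy the narrower definition of~\cite{BKS}, in which hubs lie
on exact shortest paths. Theorem~\ref{thm:alg} applies to that class, but we do
not know whether it admits a PTAS for every polynomially bounded $Q$.

\subsection{New metric embedding results}

The algorithm uses the following embedding. Portal trees and their host graphs
are defined in Section~\ref{sec:prelim}. The treewidth of the host graph is at
most the width of the tree.

\begin{theorem}\label{thm:embed}
Let $G$ have $\ep$-highway dimension at most $h$, where $h\ge2$. Let all clients
lie in $B_s(1)$, and let $0<\tau\le1/2$. One can sample a portal tree of depth
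$O_\ep(\log\frac1\tau)$ and width
$O_{\ep,h}\big((\log\frac1\tau)^{O(\ep^{-1}\log h)}\big)$ whose host graph $H$
satisfies, for all clients $u$ and $v$,
\[ d(u,v)\le d_H(u,v)\qquad\text{and}\qquad \E\,d_H(u,v)\le(1+2\ep)d(u,v)+\tau .\]
The time needed is $n^{O(h)}$ times a polynomial in the depth and width.
\end{theorem}

We take $\tau$ proportional to $1/Q$, so the treewidth is polylogarithmic in $Q$.
The deterministic embedding of~\cite{BKS} has treewidth polynomial in $Q$ at this
accuracy.

\subsection{Related Work}

\subsubsection*{Metric embeddings}
Talwar~\cite{Tal} embedded doubling metrics into random graphs whose treewidth is
polylogarithmic in the aspect ratio. Feldmann, Fung, K\"onemann and
Post~\cite{FFKP} did the same for the exact version of highway dimension, and
introduced \emph{towns} for this purpose. Feldmann and Filtser~\cite{FF} carried
towns over to the relaxed version. Theorem~\ref{thm:embed} is built from these
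ideas.

\subsubsection*{Vehicle routing}
Two earlier results are closest to Theorem~\ref{thm:alg}. Cohen-Addad, Filtser,
Klein and Le~\cite{CFKL} turned the scheme of~\cite{BKS} into an efficient PTAS,
whose running time is still at least exponential in $Q$. Jayaprakash and
Salavatipour~\cite{JS} gave quasi-polynomial-time schemes for unit and divisible
demands in bounded treewidth, bounded doubling dimension, and bounded exact
highway dimension. Our Section~\ref{sec:dp} adapts their method of shifting
partial tours and duplicating a random sample of tours.

In the Euclidean plane, Adamaszek, Czumaj and Lingas~\cite{ACL} reached capacity
$2^{(\log n)^\delta}$ by reducing to small instances and applying the scheme of
Das and Mathieu~\cite{DM}. We follow the same plan. A new reduction is needed,
because a ball in our graphs can contain arbitrarily many well-separated clients.
Sitters~\cite{Sit} handled all capacities in the plane in time
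$n^{O(\log\log n)}$, and Friggstad et al.~\cite{FGMRS} obtained a PTAS for the
Euclidean problem.

\subsubsection*{Lower bounds}
{\sc Traveling Salesman} has a PTAS in doubling metrics~\cite{BGK} and in bounded
highway dimension~\cite{FF}. We know of no earlier result excluding one for
unit-demand vehicle routing in these classes. Our starting problem resembles
graph balancing~\cite{EKS}, and our multiscale metric is in the spirit of Laakso
spaces~\cite{Laa}. Lemma~\ref{lem:cross} is a discrete relative of the rigidity
of two incompatible gradients~\cite{BJ}.

\subsection{Paper Outline}
Section~\ref{sec:prelim} sets up towns and portal trees, and
Section~\ref{sec:embed} proves Theorem~\ref{thm:embed}. Section~\ref{sec:cvr}
derives Theorem~\ref{thm:alg} from the dynamic program of Section~\ref{sec:dp}.
Section~\ref{sec:lb} proves Theorem~\ref{thm:lb} and can be read on its own.

\section{Preliminaries}\label{sec:prelim}

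A metric has \emph{doubling dimension} at most $d$ if every ball is covered by
$2^d$ balls of half its radius. Since a tour serves at most $Q$ clients, we have
the bound of Haimovich and Rinnooy Kan~\cite{HR}:
\begin{equation}\label{eq:radial}
\OPT\ge\frac2Q\sum_{v\in Z}d(s,v).
\end{equation}

\subsection{Towns}
A \emph{town} is a nonempty vertex set $T$ with $\diam(T)<d(T,V\setminus T)$.
Singletons and $V$ are towns. Two towns are nested or disjoint. Indeed, if
$x\in T\cap T'$, $y\in T\setminus T'$ and $y'\in T'\setminus T$, then both
$d(x,y)<d(x,y')$ and $d(x,y')<d(x,y)$. A vertex is \emph{$t$-active} if it lies
in no town $T$ with $\diam(T)\le t<d(T,V\setminus T)$.

\begin{lemma}\label{lem:active}
If $u\in B_v((2+8\ep)t)$ is $t$-active, then $d(u,X(v,t))\le(2+2\ep)t$.
\end{lemma}
\begin{proof}
Either $B_u(t)$ has diameter more than $t$, or some vertex outside it is within
distance $t$ of it. So there is a pair $w,w'$ with $t<d(w,w')\le2t$ such that
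either $w,w'\in B_u(t)$ or $w=u$. In both cases the shortest $w$-to-$w'$ paths
lie in $B_u(2t)\subseteq B_v((4+8\ep)t)$. Hence some $x\in X(v,t)$ has
$d(w,x)+d(x,w')\le(2+2\ep)t$. In the first case $d(u,x)\le t+(1+\ep)t$, and in
the second $d(u,x)\le(2+2\ep)t$.
\end{proof}

\subsection{Portal Trees}
A \emph{portal tree} is a rooted tree whose leaves are the clients, all at the
same depth. Each internal node carries a set of \emph{portals}, which are copies
of vertices of $G$. We identify a node with the set of clients below it.

The \emph{host graph} $H$ has as vertices $s$, the portals and the clients. The
depot is adjacent to everything. Two other vertices are adjacent if their nodes
are equal or one is an ancestor of the other. The length of an edge is the
distance in $G$ between its ends, so $d\le d_H$. Let $\OPT_H(Z')$ be the least
cost of serving $Z'\subseteq Z$ by tours in $H$.

For a node $C$, let $A_C$ consist of $s$ and the portals of the proper ancestors
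of $C$. This clique separates the subtree of $C$ from the rest of $H$. The
\emph{width} of the tree is $\max_C|A_C|$.

A \emph{piece in $C$} is a maximal part of a tour inside the subtree of $C$,
together with the edges by which it enters and leaves. Its two \emph{ends} lie in
$A_C$, and its \emph{load} is the demand it serves. To \emph{skip} a piece is to
replace it by the edge between its ends, which does not increase the length.
Pieces of load zero are always skipped.

\section{Main Embedding}\label{sec:embed}

This section proves Theorem~\ref{thm:embed}.

\subsection{Embedding Construction}
Let $t_i=\frac12(1+\ep)^{-i}$, and note that
$(2+5\ep)t_i\le(2+8\ep)t_{i+1}$. Let $L$ be least with $6t_L\le\tau$. Every node
$C$ of depth $i\le L$ has a center $v_C$ with
$C\subseteq B_{v_C}((2+8\ep)t_i)$. The root has center $s$. A node of depth $L$
has its clients as children and its center as its only portal.

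Let $C$ have depth $i<L$, and put $t=t_i$. For $u\in C$, let $T(u)$ be the largest
town of diameter at most $t$ containing $u$. These towns partition $C$, and we
distribute them among the children of $C$ as follows.

If $d(T(u),V\setminus T(u))>\ep t$, then $T(u)\cap C$ is a child, centered at any
of its clients. Otherwise $\diam(T(u))<\ep t$. In this case all vertices of $T(u)$
are $t$-active. Indeed, a town of diameter at most $t$ that meets $T(u)$ is a
subset of it, and so is within distance $\ep t$ of its own complement.

For each town of the second kind, fix a representative in $T(u)\cap C$. Order
$X(v_C,t)$, and draw one radius $r$ uniformly from $[(2+2\ep)t,(2+4\ep)t]$.
Assign each such town to the first hub within distance $r$ of its representative.
There is one by Lemma~\ref{lem:active}. The clients assigned to a hub form a child
centered at that hub, of radius at most $(2+5\ep)t$.

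Let $J$ be least with $(1+\ep)^J\ge12hL/\ep^2$. Define $N_0=\{v_C\}$ and
$N_{j+1}=\bigcup_{x\in N_j}X(x,t_{i+j})$. The portals of $C$ are
\[ N_0\cup\dots\cup N_J\cup X(v_C,2t_i). \]
There are at most $h^{J+2}=(hL/\ep)^{O(\ep^{-1}\log h)}$ of them, which gives the
bound on the width. Each hub set can be found by exhaustive search in time
$n^{O(h)}$.

\subsection{Proof of Error Bound}

\begin{lemma}\label{lem:sep}
Let $u,v$ lie in a node $C$ of depth $i<L$. They are put in different children
with probability at most $2h\,d(u,v)/(\ep t_i)$. If they are, then
$d_H(u,v)\le(1+\ep)d(u,v)+6t_{i+J}$.
\end{lemma}
\begin{proof}
Separation requires $T(u)\ne T(v)$. If either town is of the first kind, then
$d(u,v)>\ep t_i$ and the probability bound is trivial. Otherwise both towns have
diameter less than $d(u,v)$, so their representatives are within $3d(u,v)$ of
each other. They are separated only if $r$ falls between their distances to some
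hub. This has probability at most $3h\,d(u,v)/(2\ep t_i)$.

Now suppose $u$ and $v$ are separated. If $d(u,v)>2t_i$, then $X(v_C,2t_i)$
contains a hub for them, because their shortest paths lie in
$B_{v_C}((4+16\ep)t_i)$. So assume $d(u,v)\le2t_i$.

No town of diameter at most $t_i$ contains both $u$ and $v$. Hence $u$ is
$t$-active whenever $d(u,v)\le t\le t_i$. Let $j$ be least with
$t_{i+j}<d(u,v)$, so that $d(u,v)\le2t_{i+j}$. Lemma~\ref{lem:active} gives by
induction
\[ d(u,N_{j'})\le(2+8\ep)t_{i+j'}\qquad\text{for all }j'\le\min(j,J). \]
If $j\ge J$, a portal lies within $3t_{i+J}$ of $u$, and we route through it. If
$j<J$, the shortest $u$-to-$v$ paths lie in $B_x((4+8\ep)t_{i+j})$ for some
$x\in N_j$. Then $N_{j+1}$ contains a hub for $u$ and $v$.
\end{proof}

Clients in the same node of depth $L$ satisfy $d_H(u,v)\le6t_L\le\tau$. Therefore
\[ \E\,d_H(u,v)\le(1+\ep)d(u,v)+\tau+\sum_{i<L}\frac{2h\,d(u,v)}{\ep t_i}\,6t_{i+J}
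\le(1+2\ep)d(u,v)+\tau, \]
which proves Theorem~\ref{thm:embed}.

\section{Capacitated Vehicle Routing}\label{sec:cvr}

We split the instance twice, first by distance from the depot and then into
groups whose size is bounded in terms of $Q$. Clients at the depot cost nothing
and are ignored.

\subsection{Reduction to Small Instances}

\begin{lemma}\label{lem:rings}
Draw $U$ uniformly from $[0,1)$, and put client $v$ in \emph{ring}
$\lfloor\ep\ln d(s,v)+U\rfloor$. The expected sum of the optima of the rings is
at most $(1+2\ep)\OPT$.
\end{lemma}
\begin{proof}
Let $u,v$ be served consecutively in an optimal solution, with
$d(s,u)\le d(s,v)$. They lie in different rings with probability at most
$\ep\ln(d(s,v)/d(s,u))\le\ep\,d(u,v)/d(s,u)$. If they do, return to the depot
between them, at extra cost at most $2d(s,u)$.
\end{proof}

From now on consider one ring. Scale it so that $\delta\le d(s,v)\le1$ for all
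clients, where $\delta=e^{-1/\ep}$. By~\eqref{eq:radial},
$\OPT\ge2\delta|Z|/Q$.

\begin{lemma}\label{lem:groups}
Given a portal tree of depth $L$ and width $k$, one can sample in polynomial time
a partition of $Z$ into groups of size at most $(kLQ/(\ep\delta))^{O(L)}$ such
that $\E\sum_{Z'}\OPT_H(Z')\le\OPT_H(Z)+\ep\,\OPT$, where $Z'$ ranges over the
groups.
\end{lemma}
\begin{proof}
Let $Y=\lceil4kLQ^3/(\ep\delta)\rceil^2$. We partition every node, from the leaves
up. Consider a node $C$ whose children are partitioned into parts of size at most
$B$, which we call \emph{blocks}. Let $g=\lceil|C|/(YB)\rceil$, and give each
block an independent uniform label in $\{1,\dots,g\}$. The clients with a given
label form a part of $C$, unless there are more than $Y^2B$ of them, in which case
they become singletons. The groups are the parts of the root. They have size at
most $Y^{2L}$.

For the analysis, we modify an optimal solution in $H$ as we go, and
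\emph{discard} some clients. The invariant is that each piece in a processed node
serves clients from only one part of that node. If $g=1$, nothing needs to be
done at $C$. So let $g\ge2$, and note that $g\le2|C|/(YB)$.

Call the pieces in the children of $C$ \emph{subpieces}. The \emph{type} of a
subpiece consists of its two ends and its load, so there are at most $k^2Q$ types.
Its position in the solution is a \emph{slot} of that type. A subpiece inherits
the label of its block. Give each piece in $C$ an independent uniform label, and
let its slots inherit that label.

For each type and label, put as many subpieces as possible into slots of that type
and label. Skip the unfilled slots, and discard the clients of the unplaced
subpieces. Also discard the clients that became singletons. No tour gains load.
The total length does not increase, since each type has as many unfilled slots as
unplaced subpieces. The invariant now holds at $C$.

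Suppose a type has $m$ subpieces. For a fixed label, the numbers of its subpieces
and of its slots are independent, and both have mean $m/g$. A block holds at most
$B$ subpieces and a piece at most $Q$ slots, so the variances are at most $Bm/g$
and $Qm/g$. The expected absolute difference is thus at most $\sqrt{(B+Q)m/g}$.
There are at most $|C|$ subpieces in all. Summing over labels and types with the
Cauchy--Schwarz inequality, the expected number of unplaced subpieces is at most
\[ \sqrt{g\,(B+Q)\,k^2Q\,|C|}\le2kQ|C|/\sqrt Y . \]
Each of them serves at most $Q$ clients. Also, the expected number of clients
sharing the label of a given client is at most $2YB$, so that client becomes a
singleton with probability at most $2/Y$.

Over all $L$ levels, the expected number of discarded clients is therefore at most
$4kLQ^2|Z|/\sqrt Y\le\ep\delta|Z|/Q$. Give each of them its own tour, of length at
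most $2$. This costs at most $\ep\,\OPT$ in expectation, and now every tour serves
only one group.
\end{proof}

\subsection{The Approximation Scheme}

\begin{lemma}\label{lem:dp}
Given a portal tree of depth $L$ and width $k$, and a set $Z'$ of $n'$ clients, one
can serve $Z'$ in $G$ at cost at most $(1+O(\ep))\OPT_H(Z')$. Apart from reading
the input, this takes time $2^{(kL\ep^{-1}\log(2n'Q))^{O(1)}}$.
\end{lemma}

The proof is in Section~\ref{sec:dp}.

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Form the rings of Lemma~\ref{lem:rings}. In each ring, apply
Theorem~\ref{thm:embed} with $\tau=\ep\delta/(2Q)$. Routing an optimal solution
through $H$ gives
\[ \E\,\OPT_H(Z)\le(1+2\ep)\OPT+\tau|Z|\le(1+3\ep)\OPT. \]
Split the ring by Lemma~\ref{lem:groups}, and apply Lemma~\ref{lem:dp} to each
group. The expected total cost is at most $1+O(\ep)$ times the optimum. Up to
factors depending on $\ep$ and $h$, the depth is $\log2Q$, the width is
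$(\log2Q)^{O(\ep^{-1}\log h)}$, and $\log n'$ is at most $(\log2Q)^2$. This gives
the running time.
\end{proof}

\section{Dynamic Program for Capacitated Vehicle Routing}\label{sec:dp}

We prove Lemma~\ref{lem:dp}. Delete the nodes that contain no client of $Z'$.
Insert nodes without portals so that every node has at most two children and all
leaves have the same depth $L'\le L\lceil\log2n'\rceil$. Neither step changes
$\OPT_H(Z')$. Put
\[ p=\ep/L',\qquad \Gamma=n'k^2\log2Q,\qquad
N_0=\lceil(16/p)\ln(4\Gamma)\rceil,\qquad \beta=N_0k^2\log2Q . \]

In this section, a \emph{type} for a node $C$ is an unordered pair of ends in
$A_C$ together with a \emph{bound} $q\in\{1,\dots,Q\}$. A \emph{cover} of $C$ is a
family of at most $n'$ typed walks that together serve each client of $C$ once.
Each walk must join the ends of its type and serve demand at most its bound. The
\emph{profile} of a cover is the number of its walks of each type. It is
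\emph{sparse} if at most $\beta$ types occur.

A cover of a leaf is \emph{assembled} if it is one walk from an end to the client
to the other end. A cover of an internal node is \emph{assembled} from covers of
its children if it arises by concatenating their walks, each used once, with
connecting paths. The bounds of the walks used in a new walk must sum to at most
the bound of that walk.

For each node and each sparse profile, the dynamic program stores a cheapest cover
that can be assembled using only sparse profiles. There are
$(2k^2Qn')^{O(\beta)}$ sparse profiles. Given profiles for a node and its
children, the cheapest connections are found by building the new walks one step at
a time. This is a shortest-path computation whose state records the remaining
number of walks of each type, the type being built, the current endpoint, and the
unused part of the bound. So the total time is $(2k^2Qn')^{O(\beta)}$. The output
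is the cheapest cover of the root, which is a feasible solution because all its
ends are $s$. It remains to prove the following.

\begin{lemma}
Some cover of the root can be assembled using only sparse profiles and has cost at
most $(1+6p)^{L'}\OPT_H(Z')$.
\end{lemma}
\begin{proof}
Start from an optimal solution in $H$, and process the depths $j=L',\dots,1$.
Step $j$ \emph{seals} the pieces in the nodes of depth $j$ and gives them bounds.
A sealed piece may later be moved or reversed, but is not otherwise changed. From
then on its bound counts as its load. Every tour keeps load at most $Q$.

\emph{Forming pieces.} Cut each tour wherever, outside the sealed pieces, it visits
$s$ or a portal of depth less than $j$. Skip the segments that serve nobody. Each
other segment belongs to one node of depth $j$, and we call it a piece.

Suppose a tour has two pieces $P_1,P_2$ in the same node, both running from $a$ to
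$b$, and let $R$ be the part between them. Replace $P_1RP_2$ by
$P_1P_2^{-1}R^{-1}$, and regard $P_1P_2^{-1}$ as one piece. This keeps the length
and reduces the number of pieces. When no such pair remains, each tour has at most
two pieces in any node with any given ends.

\emph{Sampling.} A \emph{class} consists of the pieces with the same node, the same
ends, and the same value of $\lfloor\log(\text{load})\rfloor$. There are at most
$\Gamma$ classes. A class is \emph{large} if it has more than $N_0$ pieces.

Sample each tour independently with probability $p$. A large class with $m$ pieces
meets at least $m/2$ tours. By the Chernoff bound, fewer than $pm/4$ of these are
sampled with probability at most $e^{-pm/16}\le1/(4\Gamma)$. By Markov's
inequality we can therefore fix a sample of length at most $2p$ times the current
cost that contains at least $pm/4$ pieces of every large class.

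\emph{Rounding.} In a class that is not large, the bound of a piece is its load.
In a large class, list the pieces as $P_1,\dots,P_m$ by decreasing load, and let
$r=\lceil pm/4\rceil$. Divide the list into consecutive runs of $r$ pieces, the
last possibly shorter. The bound of a piece is the largest load in its run. Each
class then uses at most $N_0$ bounds, so the profile of every node is sparse.

For $i\le m-r$, move $P_{i+r}$ to the position of $P_i$. Its bound is at most the
load of $P_i$, so no tour gains load. Skip the last $r$ positions. Assign
$P_1,\dots,P_r$ to distinct positions of this class in sampled tours.

Each assigned piece has bound at most twice the original load at its position. So
the pieces assigned to one sampled tour have bounds summing to at most $2Q$. First
fit packs them into three sets of sum at most $Q$ each. Add three copies of the
tour with all pieces skipped, and insert one set into each copy.

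In each large class, $r$ pieces were moved into the copies and $r$ positions with
the same ends were skipped. The cost thus grows by at most three times the length
of the sample, that is, by a factor of at most $1+6p$. Seal all pieces. Each serves
a client, so a node has at most $n'$ of them. After step $1$, the tours that serve
a client form the required cover of the root, with all bounds equal to $Q$.
\end{proof}

\section{Lower Bound for Unrestricted Capacity}\label{sec:lb}

We now prove Theorem~\ref{thm:lb}. A gadget will force many tours to make one
binary choice together, and a layer of gadgets will encode a formula. Choices must
be communicated over distances $\Lambda$ times the size of a gadget, so one layer
gives a relative gap of only about $1/\Lambda$. We therefore superimpose
$T=\Lambda^2$ layers at different scales. The costs of the gadgets add up. The
flows that carry the communication share edges and largely cancel, so their cost
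grows only like $\sqrt T$. The two costs then have the same order.

\subsection{A Balancing Problem}

There are $N$ \emph{machines} and a set of \emph{jobs}. Job $j$ has a positive
integer weight $\omega_j$, a source machine, and two possible destination machines,
numbered $0$ and $1$. A choice $z$ selects a destination for every job. The
imbalance $\imb_w(z)$ of machine $w$ is the weight it receives minus the weight of
the jobs whose source it is. The imbalances sum to zero.

\begin{lemma}\label{lem:balance}
For some constant $\gamma\in(0,1]$, a formula can be mapped in polynomial time to a
system of jobs with weights $O(1)$, in which each machine is involved in $O(1)$
jobs and the following holds. If the formula is satisfiable, some choice balances
every machine. Otherwise every choice leaves at least $\gamma N$ machines
unbalanced.
\end{lemma}
\begin{proof}
By the PCP theorem with bounded occurrences~\cite{ALMSS,PY}, we may assume that
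each clause has three literals and each variable occurs $O(1)$ times. We may also
assume that, if the formula is unsatisfiable, every assignment violates a constant
fraction of the clauses. Add two fresh variables to each clause. The original
clause is true if and only if they can be set so that exactly three of the five
literals are true.

For a variable $v$ with $k_v$ occurrences, create machines $v$ and $\bar v$, both
with target $k_v$. Create a \emph{variable job} of weight $k_v$ with source $v$ and
destinations $v,\bar v$. For a clause $c$, create machines $c^+$ and $c^-$ with
targets $3$ and $2$. For each literal $\lambda$ of $c$, create two unit jobs, one
with destinations $\lambda,c^+$ and one with destinations $\bar\lambda,c^-$. Choose
the sources of the unit jobs so that every machine is the source of weight equal to
its target. This is possible because there are ten unit jobs per clause, and the
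targets still to be met also sum to ten per clause.

Call a literal true if its machine receives the variable job. Machines $v$ and
$\bar v$ are both balanced exactly when the true one receives no unit job and the
false one receives all $k_v$ of its unit jobs. If this holds for all variables of
$c$, then $c^+$ receives one job per true literal and $c^-$ one per false literal.
So a satisfying assignment balances everything. Conversely, every violated clause
has an unbalanced machine among its own and those of its variables, and each
machine accounts for $O(1)$ clauses.
\end{proof}

\subsection{Construction}

Fix an integer $b\ge1$, and a constant $\theta\in(0,1/4)$ to be chosen at the end.
We assume that $N$ is large in terms of $b$ and $\theta$. Hidden constants do not
depend on $b$, $\theta$ or $N$.

\paragraph{Trajectories.}
Color the jobs with $\chi=O(1)$ colors so that jobs of one color share no machine.
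Let $M=\lceil N^{1/b}\rceil$. For each color $c$, choose an injection $\pi_c$ of the
machines into $\{1,\dots,M\}^b$ that puts the machines of each job of color $c$ at
consecutive points of a Hamiltonian path of this grid. Let $\Lambda$ be the least
multiple of $3$ with $\theta\Lambda\ge\chi(2M+44)$.

Machine $w$ follows a $\Lambda$-periodic curve $\xi_w$ in $\mathbb R^{2b}$, with the
$\ell_\infty$ norm. It waits at $(\pi_1(w),\pi_1(w))$ until time $\Lambda/3$. Then,
for $c=1,\dots,\chi$, it rests at $(\pi_c(w),\pi_c(w))$ for $44$ time units, moves
linearly to $(\pi_c(w),\pi_{c+1}(w))$ in time $M$, and moves on to
$(\pi_{c+1}(w),\pi_{c+1}(w))$ in time $M$. Here $\pi_{\chi+1}=\pi_1$. It then waits
until the period ends.

The curves are $1$-Lipschitz. One block of coordinates is always given by an
injection, so distinct curves are always at distance between $1$ and $M$. Let
$\tau_j$ be the time at which the rest for the color of job $j$ begins. During
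$[\tau_j,\tau_j+44]$ the machines of $j$ are within distance $2$ of each other. This
interval lies in the \emph{active window} $[\Lambda/3,\Lambda/3+\theta\Lambda]$.

\paragraph{Lines and rungs.}
Let $T=\Lambda^2$, $\ell_i=\Lambda^i$ and $D=\ell_T$. A \emph{line} is a string
$x=(x_0,\dots,x_{T-1})$ of machines. The graph $G_0$ has vertices $(t,x)$ for
$t=0,\dots,D$, and \emph{line edges} of length $1$ from $(t,x)$ to $(t+1,x)$. There
are $\mu=N^TD$ line edges. If $i$ is the largest index at which $x$ and $y$ differ,
then $(t,x)$ and $(t,y)$ are joined by a \emph{rung of level $i$}, of length
\[ \rho_t(x,y)=\ell_i\,\|\xi_{x_i}(t/\ell_i)-\xi_{y_i}(t/\ell_i)\|_\infty
\in[\ell_i,M\ell_i]. \]

A \emph{level-$i$ channel} is a set of $N^i$ lines obtained by fixing
$x_i,\dots,x_{T-1}$. Fix a representative line in each channel. For $0\le i<T$, a
\emph{level-$i$ cell} is a level-$(i+1)$ channel together with a time interval
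$[t_0,t_0+\ell_{i+1}]$, where $t_0$ is a multiple of $\ell_{i+1}$. It contains one
level-$i$ channel for each machine. The cells of each level partition the line
edges.

\paragraph{Gadgets.}
A \emph{grid of side $\sigma$} is a $K\times K$ square grid graph whose edges have
length $\sigma/K$, its \emph{spacing}. To attach one of its sides to a vertex at
\emph{cost} $c$ is to join that vertex to the $K$ vertices of the side by edges of
length $c+\sigma/(2K)$. An \emph{excursion} enters the grid, makes some number $k$
of visits to grid vertices, and leaves. If it uses attachments of costs $c$ and
$c'$, its length is $c+c'+k\sigma/K$.

For each level-$i$ cell and each job $j$ we add a gadget, with $K=\omega_jN^i$ and
$\ell=\ell_i$. Let $t^*=t_0+(\tau_j+32)\ell$. The gadget is attached to five
vertices of $G_0$, all on representative lines of level-$i$ channels of the cell.
The vertices $\vin,v_S,v_N$ are in the channel of the source of $j$, at times
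$t^*-32\ell$, $t^*-12\ell$ and $t^*+12\ell$. The vertices $v_0,v_1$ are in the
channels of the two destinations, at time $t^*$. These five vertices are within
distance $46\ell$ of each other in $G_0$. The gadget consists of a new vertex
$\vmid$ and three parts:
\begin{itemize}
\item a \emph{heavy grid} of side $32\ell$, with its west side attached to $\vin$
and its east side to $\vmid$, both at cost $\ell$;
\item a \emph{light grid} of side $4\ell$, with its west and east sides attached to
$\vmid$ and $v_1$ at cost $2\ell$, and its south and north sides attached to $v_S$
and $v_N$ at cost $11\ell$;
\item a \emph{bypass} edge of length $6\ell$ from $\vmid$ to $v_0$.
\end{itemize}
Let $\bar\omega=\frac1N\sum_j\omega_j=\Theta(1)$. Summing over all gadgets,
\begin{equation}\label{eq:mass}
\sum K\ell=T\bar\omega\mu/\Lambda=\bar\omega\Lambda\mu .
\end{equation}

\paragraph{Depot and clients.}
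Join the depot $s$ to every vertex $(0,x)$, and a new vertex $u_A$ to every vertex
$(D,x)$, by edges of length $D$. Join a new vertex $u_B$ to $u_A$ by an edge of
length $D'=D/\theta$. Call the resulting graph $G$.

Let $Q$ be the least integer that is at least the number of light grid vertices and
at least $D'K$ for every gadget. Let $F$ be the least even integer with
$F\ge32\bar\omega\Lambda$, and let $m_0=FN^T/2$. All clients have unit demand. Place
one client at each light grid vertex, $\lceil Q\cdot\text{spacing}/D'\rceil$ clients
at each heavy grid vertex, and $m_0Q$ clients at each of $u_A$ and $u_B$.

\begin{lemma}\label{lem:doubling}
The metric of $G$ has doubling dimension $O(b)$.
\end{lemma}

The proof is in Appendix~\ref{app:doubling}. We will compare the optimum with
\[ \LB=(11D+2D')m_0+26\sum K\ell=O(\Lambda\mu/\theta). \]

\subsection{Labels and Reduced Lengths}

Label a tour $B$ if it visits $u_B$, and $A$ otherwise. Set aside the traversals of
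the edge $u_Au_B$. If the tour visits $u_A$, reverse the part after its last visit,
so that it becomes two walks directed from $s$ to $u_A$.

Define two potentials by $\varphi_A(t,x)=t/2$ and $\varphi_B(t,x)=t$. Put
$\varphi_A(s)=\varphi_B(s)=-D$, $\varphi_A(u_A)=3D/2$ and $\varphi_B(u_A)=2D$. In a
gadget, the potentials relative to $v_0$, in units of $\ell$, are as follows. The
column for $\vmid$ is a definition.
\[ \begin{array}{c|rrrrr}
 &\vin&\vmid&v_0,v_1&v_S&v_N\\\hline
\varphi_A&-16&-6&0&-6&6\\
\varphi_B&-32&0&0&-12&12
\end{array} \]
The \emph{reduced length} of a directed walk is its length minus the increase of the
potential of its label. An $A$-tour that visits $u_A$ has length equal to its
reduced length plus $5D$. A $B$-tour has length at least its reduced length plus
$6D+2D'$. Any other tour has length equal to its reduced length.

Outside the grids, all edge traversals have nonnegative reduced length. On an edge
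of $G_0$, the reduced length of an $A$-traversal is at least half its length.

Given a solution, define the \emph{excess} $e_g$ of a gadget $g$ as follows. Take
the total reduced length of all its excursions and bypass traversals. Add the
spacing of the heavy grid once for each heavy vertex that no $A$-tour visits. Then
subtract $26K\ell$.

\begin{lemma}\label{lem:account}
Every solution costs at least $\LB+\sum_ge_g+\frac12\Lambda_A$, where $\Lambda_A$ is
the total length of the $A$-traversals of edges of $G_0$.
\end{lemma}
\begin{proof}
Each tour serves at most $Q$ clients. So the terms $5D$ and $6D+2D'$ above pay at
least $5D/Q$ for each client at $u_A$, and $(6D+2D')/Q$ for each client served by a
$B$-tour. The clients at $u_A$ and $u_B$ thus account for $(11D+2D')m_0$. A heavy
vertex that no $A$-tour visits is served entirely by $B$-tours, and accounts for at
least its spacing. Adding the reduced lengths gives the claim.
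\end{proof}

\subsection{Rigidity of a Gadget}

\begin{lemma}\label{lem:cross}
Suppose a family of walks in a $K\times K$ grid visits every vertex and makes
$K^2+W$ visits in all, where $W\le K^2$. If $\alpha$ of the walks join west to east
and $\beta$ others join south to north, then $\alpha\beta\le58^2W$.
\end{lemma}
\begin{proof}
Let the \emph{waste} of a vertex be its number of visits minus one. Let $S(v,r)$ be
the set of grid vertices at $\ell_\infty$-distance at most $r$ from $v$, in grid
steps. For $v$ with positive waste, let $r(v)$ be the largest integer $r\ge1$ such
that $S(v,r)$ has waste at least $r^2$. Then $r(v)\le K$. Choose disjoint squares
$S(v_j,r_j)$, with $r_j=r(v_j)$, greedily by decreasing radius. The squares
$S(v_j,2r_j)$ contain all vertices of positive waste, and $\sum_jr_j^2\le W$.

A walk joining opposite sides makes at least $K\ge r_j$ visits. If it meets
$S(v_j,2r_j)$, at least $r_j$ of them are in $S(v_j,3r_j)$. By maximality of $r_j$,
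that square receives at most $(6r_j+1)^2+9r_j^2\le58r_j^2$ visits. So at most
$58r_j$ such walks meet $S(v_j,2r_j)$. By planarity, each of the $\alpha\beta$ pairs
of walks shares a vertex, and this vertex has positive waste. Hence
$\alpha\beta\le\sum_j(58r_j)^2$.
\end{proof}

The \emph{ideal flow} of a gadget in \emph{state} $z\in\{0,1\}$ removes $K$ units at
$\vin$ and delivers them at $v_z$.

\begin{lemma}\label{lem:gadget}
Every gadget has $e_g\ge0$. For some state $z$, the net flow of $A$-walks that the
gadget delivers to each of its five attachment vertices differs from the ideal flow
by $O(e_g/\ell)$.
\end{lemma}
\begin{proof}
Scale so that $\ell=1$.

\emph{Heavy grid.} An $A$-excursion from $\vin$ to $\vmid$ with $k$ visits has
reduced length $32k/K-8$. Let $\alpha'$ be the number of these, and $o'$ the number
of other excursions. Any other $A$-excursion has reduced length at least $32k/K+2$.
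Any $B$-excursion has reduced length at least $2$, since crossing the grid takes
length at least $34$. The number of $A$-visits plus the number of vertices without
an $A$-visit is at least $\max(K^2,\alpha'K)$. So the heavy grid contributes at
least
\[ 32\max(K,\alpha')-8\alpha'+2o'\ge24K+8|K-\alpha'|+2o'. \]

\emph{Light grid.} Let $\alpha$ count the $A$-excursions from $\vmid$ to $v_1$, and
$\beta$ the $B$-excursions from $v_S$ to $v_N$. Each of these has reduced length
$4k/K-2$. By the table, each of the $o$ other excursions has reduced length at least
$4k/K+1$. Every vertex is visited, so the number of visits is $K^2+W$ with $W\ge0$,
and $\alpha+\beta\le K+W/K$. The light grid contributes at least
\[ 4K+4W/K-2(\alpha+\beta)+o=2K+2W/K+2(K+W/K-\alpha-\beta)+o. \]

The bypass contributes a nonnegative amount. Hence $e_g\ge0$, and each of
$|K-\alpha'|$, $o'$, $o$, $W/K$ and $|K-\alpha-\beta|$ is at most $e_g$.

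If $e_g\ge K/2$, then $\alpha=O(e_g)$. Otherwise $W\le K^2$ and
$\max(\alpha,\beta)\ge K/4$, so Lemma~\ref{lem:cross} gives
$\min(\alpha,\beta)=O(e_g)$. In all cases $|\alpha-zK|=O(e_g)$ for some
$z\in\{0,1\}$. This gives the claim at $\vin$, $v_1$, $v_S$ and $v_N$. It follows
for the bypass to $v_0$ by conservation of flow.
\end{proof}

\subsection{Satisfiable Formulas}

\begin{lemma}\label{lem:yes}
If some choice $z$ balances every machine, then
$\OPT\le\LB+O(\sqrt\theta\,\Lambda\mu)$.
\end{lemma}
\begin{proof}
We first construct an integer flow for each label. In every gadget of job $j$, send
one $A$-unit along each row of the heavy grid. If $z_j=1$, these units continue
along the rows of the light grid to $v_1$. If $z_j=0$, they take the bypass, and one
$B$-unit goes along each column of the light grid from $v_S$ to $v_N$. Either way,
all grid vertices are visited and the reduced length is exactly $26K\ell$.

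At each attachment vertex, use rungs to collect or distribute $\omega_j$ units per
line of the level-$i$ channel. These rungs have length at most
$M\ell_{i-1}\le\theta\ell_i$, and none are needed when $i=0$. By~\eqref{eq:mass},
their total cost is $O(\theta\Lambda\mu)$.

Send $F$ units of each label from $s$ into every line. Let $t_i$ denote the $i$th
digit of $t$ in base $\Lambda$. Conservation determines the net forward flow on the
line edge from $(t,x)$ to $(t+1,x)$:
\[ f_A(t,x)=F+\sum_{i<T}g_A(t_i,x_i),\qquad f_B(t,x)=F+\sum_{i<T}g_B(t_i,x_i). \]
Here $g_A(k,w)$ is the weight of the jobs sent to $w$ with $\tau_j+32\le k$, minus
the weight of the jobs with source $w$ and $\tau_j\le k$. Similarly, $-g_B(k,w)$ is
the weight of the jobs with source $w$, $z_j=0$ and $\tau_j+20\le k<\tau_j+44$. Both
functions are $O(1)$. Because $z$ is balanced, both vanish outside the active
window. In particular, every line delivers $F$ units of each label to $u_A$. A
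negative value is realized by traversing the edge backwards.

For a uniformly random line edge, the pairs $(t_i,x_i)$ are independent and uniform.
We have $\E g_A=-32\bar\omega/\Lambda$ and $\E g_B\ge-24\bar\omega/\Lambda$. So
$0\le\E f_A\le2$ and $\E f_B\ge0$. Both variances are
$O(\theta T)=O(\theta\Lambda^2)$. It follows that $\E|f_A|$ and $\E\max(0,-f_B)$ are
$O(\sqrt\theta\Lambda)$. Forward $B$-traversals have reduced length zero, so the
line edges contribute reduced length $O(\sqrt\theta\Lambda\mu)$.

For each label, add a round trip from $s$ along every line, at total cost $O(\mu)$.
Each flow is now connected, and so splits into $2m_0$ walks from $s$ to $u_A$. Pair
these walks into $m_0$ tours of each label, and extend the $B$-tours to $u_B$. The
total length is $\LB+O(\sqrt\theta\Lambda\mu)$.

It remains to respect the capacity. Each grid client is served by the unit that was
sent along its row or column. The $B$-tours serve at most $Q$ grid clients in total,
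and fill up at $u_B$. One more tour, of length $O(D')$, serves the rest of $u_B$.

An $A$-tour with $a$ grid clients takes $\max(0,Q-a)$ clients at $u_A$. If $a>Q$, it
makes at most $a/Q$ round trips to the depot along the way. Additional tours serve
the rest of $u_A$. By~\eqref{eq:mass} there are $Q+O(Q\Lambda\mu/D')$ grid clients.
So $O(1+\Lambda\mu/D')$ round trips and additional tours suffice, each of length
$O(D)$. All these repairs cost $O(\theta\Lambda\mu)$.
\end{proof}

\subsection{Unsatisfiable Formulas}

We use Burkholder's weak-type inequality~\cite{Bur}. If a finite martingale has
final value $f$ and differences $\Delta_i$, then for every $\lambda>0$,
\begin{equation}\label{eq:burk}
\lambda\,\Pr\Big[\sum_i\Delta_i^2\ge\lambda^2\Big]\le3\,\E|f|.
\end{equation}
For a flow $f$ on $G_0$, let $\|f\|$ be the sum over edges of length times absolute
flow.

\begin{lemma}\label{lem:transport}
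Suppose every choice leaves at least $\gamma N$ machines unbalanced. Give the
gadgets arbitrary states. Let $f$ be a flow on $G_0$ that, together with the ideal
flows, is conserved at every vertex $(t,x)$ with $0<t<D$. Then
$\|f\|=\Omega(\Lambda\mu)$.
\end{lemma}
\begin{proof}
Assume $\|f\|\le\gamma\Lambda\mu/64$, as otherwise we are done. Let $f(t,x)$ be the
forward flow on the line edge from $(t,x)$ to $(t+1,x)$. Let $f_i(t,x)$ be the
average of $f(t,\cdot)$ over the level-$i$ channel containing $x$, and put
$\Delta_i=f_i-f_{i+1}$. For fixed $t$ and random $x$, the sequence
$f_T,\dots,f_0=f$ is a martingale.

Fix a level-$i$ cell, and let $z$ be the choice given by the states of its gadgets.
Write $f_i(t,w)$ and $\Delta_i(t,w)$ for the values on the channel of machine $w$.
Let $R_w$ be the total absolute flow on the rungs of level at least $i$ that meet
this channel at times strictly inside the cell. Call the cell \emph{good} if
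$\sum_wR_w\le\gamma N^{i+1}/8$.

Take a line edge time $t'$ in the first third of the cell and $t''$ in the last
third. Sum the conservation equations over the vertices of the channel of $w$ with
times in $(t',t'']$. The contributions are as follows.
\begin{itemize}
\item Gadgets of higher level are attached only at multiples of $\ell_{i+1}$, and
contribute nothing.
\item The gadgets of the cell contribute $N^i\imb_w(z)$.
\item A gadget of lower level stays inside one level-$i$ channel, and its delivery
time does not depend on its state. These gadgets are arranged identically in all
channels, so their total contribution does not depend on $w$.
\item Rungs of lower level cancel. The other rungs contribute some amount $N^ir_w$
with $|r_w|\le R_w/N^i$.
\end{itemize}
Divide by $N^i$ and subtract the average over $w$. With $\bar r$ the average of the
$r_w$, we get
\[ \Delta_i(t'',w)-\Delta_i(t',w)=\imb_w(z)+r_w-\bar r . \]

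In a good cell $|\bar r|\le1/4$, and at most $\gamma N/2$ machines have $R_w>N^i/4$.
So for at least $\gamma N/2$ machines, the right side has absolute value at least
$1/2$ for all $t',t''$. For each such machine, $|\Delta_i|\ge1/4$ throughout the
first third or throughout the last third. Thus $|\Delta_i|\ge1/4$ on at least a
$\gamma/6$ fraction of the line edges of a good cell.

A rung of level $j$ has length at least $\ell_j$, and is counted at most twice at
each level $i\le j$. Since $\sum_{i\le j}\ell_i\le2\ell_j$, the sum of
$\ell_i\sum_wR_w$ over all cells of all levels is at most $4\|f\|$. A cell that is
not good has $\Lambda N^{i+1}\ell_i<(8\Lambda/\gamma)\,\ell_i\sum_wR_w$ line edges.
The sizes of these cells therefore sum to at most $32\Lambda\|f\|/\gamma\le T\mu/2$,
while the sizes of all cells sum to $T\mu$.

Hence, for a random line edge, the expected number of levels $i$ with
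$|\Delta_i|\ge1/4$ is at least $\gamma T/12$. This number is at most $T$, so it is at
least $\gamma T/24$ with probability at least $\gamma/24$. Apply~\eqref{eq:burk}
with $\lambda=\frac14\sqrt{\gamma T/24}$ for each $t$, and average over $t$. This
gives $\E|f|=\Omega(\sqrt T)=\Omega(\Lambda)$, and $\|f\|\ge\mu\,\E|f|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Suppose the formula is unsatisfiable, and take a solution of cost $\LB+\mathcal E$.
By Lemmas~\ref{lem:account} and~\ref{lem:gadget}, the net flow of its $A$-walks on
$G_0$ has norm at most $2\mathcal E$, and $\sum_ge_g\le\mathcal E$.

Give each gadget the state from Lemma~\ref{lem:gadget}. The difference between its
actual and ideal deliveries sums to zero, has size $O(e_g/\ell)$, and is supported
on vertices within distance $46\ell$ of each other. So it can be corrected by a flow
on $G_0$ of norm $O(e_g)$. After all corrections we have a flow as in
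Lemma~\ref{lem:transport}, of norm $O(\mathcal E)$. Hence
$\mathcal E\ge c_0\Lambda\mu$ for an absolute constant $c_0>0$.

Fix $\theta$ so that the error term in Lemma~\ref{lem:yes} is at most
$c_0\Lambda\mu/2$. Since $\LB=O(\Lambda\mu/\theta)$, there is an absolute constant
$\ep_0>0$ such that a $(1+\ep_0)$-approximation decides satisfiability.

The instance has $Q\le n$, and it is built in time $(N\Lambda)^{O(T)}$. As
$T=O(N^{2/b}/\theta^2)$, both this time and $n$ are at most $2^{N^{3/b}}$ for large
$N$. Given a large $d$, Lemma~\ref{lem:doubling} lets us take $b=\Omega(d)$ with
doubling dimension at most $d$. The number $N$ is polynomial in the size $m$ of the
formula. An algorithm with running time $2^{(\log n)^{cd}}$ would therefore decide
satisfiability in time $2^{m^{O(c+1/d)}}$. If
$\mathrm{NP}\not\subseteq\mathrm{SUBEXP}$, this is impossible for small $c$ and large
$d$.
\end{proof}

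\appendix
\section{Definitions of highway dimension}\label{app:defs}

In~\cite{BKS,FFKP}, a constant $c>4$ is fixed, and $\eta$ vertices must meet all
shortest paths of length more than $r$ inside $B_v(cr)$. Such a graph satisfies
Definition~\ref{def:hd} with $h=\eta$ whenever $4+8\ep\le c$.

In~\cite{FF}, one considers the pairs at distance more than $r$ that are joined
inside $B_v((4+8\ep)r)$ by a $(1+\ep)$-approximate shortest path. For each such
pair, one of these paths must meet a set of $h(\ep)$ hubs. This implies
Definition~\ref{def:hd} with $h=h(\ep)$.

In doubling dimension $d$, an $(\ep r/2)$-net of $B_v((4+8\ep)r)$ is a set of hubs
of size $\ep^{-O(d)}$. As observed in~\cite{FF}, the same holds under their
definition when the metric is viewed as a complete graph. So Theorems~\ref{thm:alg}
and~\ref{thm:lb} both apply to the class defined in~\cite{FF}.

\section{Proof of Lemma~\ref{lem:doubling}}\label{app:doubling}

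\emph{A single time.} Lines in one level-$i$ channel are at $\rho_t$-distance at
most $M\ell_{i-1}\le\ell_i/2$. Lines in different level-$i$ channels are at distance
at least $\ell_i$. The triangle inequality for $\rho_t$ follows by considering the
largest index at which three given lines are not all equal.

A $\rho_t$-ball of radius $r\in[\ell_i,\ell_{i+1})$ lies in one level-$(i+1)$
channel. The level-$i$ channels that it meets correspond to points in an
$\ell_\infty$-ball of radius $r/\ell_i$ in $\mathbb R^{2b}$. Cover that ball by
$2^{O(b)}$ cubes of side $r/(2\ell_i)$. The lines belonging to one cube have
diameter at most $r/2$. Radii below $1$ or at least $D$ are trivial. So $\rho_t$ has
doubling dimension $O(b)$.

\emph{The graph $G_0$.} The function $\rho_t(x,y)$ is $2$-Lipschitz in $t$. Hence a
path of length at most $r$ from $(t,x)$ to $(t',y)$ forces $\rho_{t'}(x,y)\le2r$. To
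cover the ball of radius $r$ around $(t,x)$, split its times into $O(1)$ intervals
of length at most $r/4$. Fix an integer time $t''$ in one of them. The vertices of
the ball in that interval lie on lines $y$ with $\rho_{t''}(x,y)\le3r$. These lines
are covered by $2^{O(b)}$ balls of radius $r/4$ in $\rho_{t''}$. The corresponding
vertices are covered by the balls of radius $r/2$ around the same centers at time
$t''$.

\emph{The graph $G$.} A path through a gadget has length at least $2\ell$ and joins
vertices within distance $46\ell$ in $G_0$. Paths through $s$ or $u_A$ are no
shorter than rungs. So distances between vertices of $G_0$ shrink by a factor of at
most $23$. The vertices $s,u_A,u_B$ need only three extra balls in any cover.

Consider a ball of radius $r$. If its center is in a gadget with $\ell>r$, the ball
is a single vertex or a ball in one planar grid, and $O(1)$ balls of radius $r/2$
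cover it. Otherwise it meets only gadgets with $\ell\le r$. Every vertex of a gadget
is within $100\ell$ of its vertex $\vin$. So the vertices of $G_0$ in the ball,
together with the vertices $\vin$ of the gadgets it meets, form a set of diameter
$O(r)$ in $G_0$.

Cover this set by $2^{O(b)}$ balls of radius $r/4$. Doubling their radii also covers
the gadgets with $\ell\le r/400$. The remaining gadgets belong to $O(1)$ levels.
Within one level, distinct gadgets have their vertices $\vin$ in different channels
or at times differing by at least $\ell$. These vertices are thus at distance at
least $\ell>r/400$ in $G_0$. So only $2^{O(b)}$ gadgets remain, and each is covered
by $O(1)$ balls of radius $r/2$. \qed

\end{document}
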